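# Effective parameters for the dynamical BCS theory of a two-dimensional attractive Fermi gas: exact results from the contact and the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitali and Gonzalez found that dynamical BCS theory reproduces Quantum Monte Carlo data for the density correlations of a two-dimensional Fermi gas at high momentum, provided its interaction strength is fitted. We derive the fitted value in the limit of large momentum $q$ and show that it is fixed by Tan's contact. The best one-parameter fit leaves an error of order $q^{-2}$. A second parameter, an effective Fermi energy fixed by the pressure, reduces the error to $o(q^{-2})$ with no dynamical input. We also prove a bound on the static response of dynamical BCS theory, valid for every momentum and coupling, which shows why renormalizing the interaction alone fails at low momentum. Finally, an inequality for the double occupancy gives rigorous bounds on the effective interaction and its asymptotic value on both sides of the BEC-BCS crossover.

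## Introduction

Ultracold Fermi gases allow a superfluid to be tuned continuously from overlapping Cooper pairs to a condensate of molecules [1]. In two dimensions (2D) a two-body bound state exists for any attraction, and the crossover is governed by $x=\log(k_Fa)$, where $k_F$ is the Fermi momentum and $a$ the scattering length.

This paper concerns the zero-temperature density response of the 2D gas, the quantity probed by Bragg scattering [2]. Auxiliary Field Quantum Monte Carlo (AFQMC) gives unbiased static properties [3] and imaginary-time correlations [4], but real frequencies require an ill-conditioned analytic continuation. Dynamical BCS theory [5] works directly at real frequencies and is inexpensive, but its error is not controlled.

Vitali and Gonzalez [6] combined the two methods by replacing $x$ with a value $x_{\rm eff}$ fitted to AFQMC data for 18 particles. At $q\simeq4k_F$ the fit worked across the crossover and always gave $x_{\rm eff}\le x$. At lower momenta it worked only in the BCS regime. These findings were empirical. Later studies of the 2D theory computed spectra [7] and pair distribution functions, including their short-distance behavior [8], with the physical interaction. In three dimensions, the equation of state has been built into a density-functional response theory aimed at low momenta [9].

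Two lines of exact results are relevant. The operator product expansion relates the high-momentum response to the energy and the contact [10–13]. In particular, Goldberger and Rothstein [11] derived Borel-transformed sum rules, and Hofmann [12] computed the 2D spectrum away from the recoil peak. Separately, Goto [14] recently used Lieb's spin-reflection positivity [15] to prove that the energy per pair is at least that of one molecule. That bound does not retain the Fermi energy.

Here we replace the fit by formulas and determine what it can achieve. We prove that the exact response and the dynamical BCS response obey the same high-momentum expansion, recoil peak included. This identifies the effective interaction and shows that one more parameter is needed to match the expansion completely. We then prove an obstruction at low momentum. Last, we strengthen Goto's bound so that it retains the Fermi energy, which lets us control the effective interaction without simulations.

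The next section fixes the notation and recalls dynamical BCS theory. The comparison with the exact response follows, and we close with the scope and limits of the results.

## Brief review of the model and of dynamical BCS theory

We set $\hbar=2m=1$ and write $\int_k=\int d^2k/(2\pi)^2$. There are $N/2$ fermions of each spin in a periodic square of side $L$. The density is $n=N/L^2$, the Fermi energy is $\varepsilon_F=2\pi n$, and the recoil energy is $q^2$. The molecular binding energy is $\varepsilon_B=8e^{-2\gamma_E-2x}\varepsilon_F$, with $\gamma_E$ Euler's constant. The zero-range Hamiltonian is the limit of vanishing lattice spacing $b$ of

$$
H=\sum_{\mathbf k\sigma}k^2n_{\mathbf k\sigma}-\frac{g_0}{b^2}\sum_l n_{l\uparrow}n_{l\downarrow},\qquad
\frac1{g_0}=\int_{k\in \rm BZ}\frac1{2k^2+\varepsilon_B}. \tag{1}
$$

The ground state $\psi$ has energy $E_0$. It is unique on every lattice [15], and we take it to have the symmetry of the square. Two static quantities will be needed:

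$$
\varepsilon_C=\frac1N\frac{\partial E_0}{\partial\log a}=\frac{C}{\pi n},\qquad
\varepsilon_P=\frac{2E_0}{N}+\varepsilon_C=\frac{2P}{n}. \tag{2}
$$

Here $C$ is the contact per unit area [16]. The last equality, where $P$ is the pressure, follows from dimensional analysis.

With $\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf r_j}$, the dynamic structure factor and its averages are

$$
S(\mathbf q,\omega)=\frac1N\langle\rho_{\mathbf q}\psi,\delta(\omega-H+E_0)\rho_{\mathbf q}\psi\rangle,\qquad
\langle g\rangle=\int g(\omega/q^2)\,S(\mathbf q,\omega)\,d\omega . \tag{3}
$$

We write $y=\omega/q^2$, so the $f$-sum rule reads $\langle y\rangle=1$. The intermediate scattering function is $F(\mathbf q,\tau)=\langle e^{-sy}\rangle$ with $s=\tau q^2$. The response function, with the sign that makes it positive at $z=0$, is $\chi(\mathbf q,z)=n\int 2\omega S\,d\omega/(\omega^2-z^2)$.

In the infinite plane the BCS gap and number equations give [17]

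$$
\Delta^2=2\varepsilon_F\varepsilon_B,\qquad \mu=\varepsilon_F-\varepsilon_B/2 . \tag{4}
$$

The BCS energy per pair is $\varepsilon_F-\varepsilon_B$, so in this approximation $\varepsilon_C=\varepsilon_B$ and $\varepsilon_P=\varepsilon_F$.

Let $\xi=k^2-\mu$, $E=\sqrt{\xi^2+\Delta^2}$ and $u^2=1-v^2=(1+\xi/E)/2$. A prime on these quantities means evaluation at $\mathbf k'=\mathbf k+\mathbf q$. With $W=E+E'$ and $A=uv'+vu'$, the dynamical BCS response [5] can be written as

$$
\chi_{\rm BCS}=\int_k\frac{2WA^2}{W^2-z^2}+\sum_{i,j=\pm}B_i\,(M^{-1})_{ij}B_j, \tag{5}
$$

where

$$
\begin{aligned}
B_\pm&=\int_kA\left[\frac{uu'}{W\mp z}-\frac{vv'}{W\pm z}\right],\qquad
M_{+-}=M_{-+}=\int_k\frac{2W\,uu'vv'}{W^2-z^2},\\
M_{\pm\pm}&=\int_k\left[\frac1{2E}-\frac{u^2u'^2}{W\mp z}-\frac{v^2v'^2}{W\pm z}\right].
\end{aligned}
$$

We use the standard fact that this response of a stable BCS state has a nonnegative spectral density.

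Since $S$ is normalized per particle, Eqs. (4) and (5) define a two-parameter family of spectra. We write $(\varepsilon_F^*,\varepsilon_B^*)$ for the values fed to the theory, and normalize with the density $\varepsilon_F^*/2\pi$. Reference [6] keeps $\varepsilon_F^*=\varepsilon_F$ and varies $x_{\rm eff}=x-\frac12\log(\varepsilon_B^*/\varepsilon_B)$.

## Comparison with the exact response and determination of the effective parameters

### High momentum

Call $g$ *admissible* if it is four times continuously differentiable on $[0,\infty)$ and $yg(y)$ has a finite limit at infinity. This covers $e^{-sy}$ for $s>0$, as well as smooth resolution functions in real frequency. Define

$$
f(y)=\frac{g(y)-g(1)-g'(1)(y-1)}{(y-1)^2},\qquad
w(y)=\frac1{y|1-y|}+4\,\Theta(1-y),
$$

$$
D[g]=g(1)-g'(1)+\tfrac12g''(1),\qquad
\Phi[g]=\int_{1/2}^\infty[f(y)-f(1)]\,w(y)\,dy ,
$$

where $\Theta$ is the step function.

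**Theorem 1.** *For fixed $N$, $L$, $a$ and admissible $g$, the exact response satisfies, as $q\to\infty$,*

$$
q^2\big(\langle g\rangle-g(1)\big)=\frac{\varepsilon_P}{2}g''(1)
+\varepsilon_C\left(D[g]\log\frac{2q^2}{\varepsilon_B}+\Phi[g]\right)+o(1). \tag{6}
$$

*Dynamical BCS theory satisfies the same formula with $\varepsilon_P$ replaced by $\varepsilon_F^*$ and both $\varepsilon_C$ and $\varepsilon_B$ replaced by $\varepsilon_B^*$. Its remainder is uniform on compact sets of positive parameters.*

For $g$ vanishing near $y=1$, the exact formula is the $\log(qa)\to\infty$ limit of Hofmann's result [12]. We first draw the consequences of the theorem and then prove it.

**Corollary 1.** *Measure the discrepancy $F_{\rm BCS}-F$ in any norm on a fixed finite set of at least two times $s>0$.*

*(a) With the physical parameters, the discrepancy is of order $q^{-2}\log q$ unless $\varepsilon_C=\varepsilon_B$.*

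*(b) Keep $\varepsilon_F^*=\varepsilon_F$ and fit $\varepsilon_B^*$ over a compact positive interval with $\varepsilon_C$ in its interior. Every best fit satisfies*

$$
x_{\rm eff}=x_*+O(1/\log q),\qquad x_*=x-\tfrac12\log\frac{\varepsilon_C}{\varepsilon_B}. \tag{7}
$$

*The remaining discrepancy is of exact order $q^{-2}$ unless $\varepsilon_P=\varepsilon_F$.*

*(c) If the pressure is positive, the choice*

$$
\boxed{\;\varepsilon_F^*=\varepsilon_P,\qquad
\varepsilon_B^*=\varepsilon_C\left[1+\frac{\log(\varepsilon_C/\varepsilon_B)}{\log(2q^2/\varepsilon_B)}\right]\;} \tag{8}
$$

*gives a discrepancy $o(q^{-2})$. The same holds for every admissible average of the real-frequency spectrum.*

*Proof.* Subtracting the two expansions gives

$$
q^2(F_{\rm BCS}-F)=\tfrac12(\varepsilon_F^*-\varepsilon_P)s^2e^{-s}
+a_q\big(1+s+\tfrac12s^2\big)e^{-s}+(\varepsilon_B^*-\varepsilon_C)\Phi[e^{-sy}]+o(1),
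$$

where $a_q=\varepsilon_B^*\log(2q^2/\varepsilon_B^*)-\varepsilon_C\log(2q^2/\varepsilon_B)$. Part (a) is immediate. The choice (8) gives $a_q\to0$ and $\varepsilon_B^*\to\varepsilon_C$, which proves (c) for any admissible $g$.

For (b), the same $\varepsilon_B^*$ shows that the minimum is $O(q^{-2})$. Hence $a_q$ stays bounded at a minimizer, which is (7). The ratio $s^2/(1+s+s^2/2)$ is strictly increasing, so the first two terms cannot cancel at two different times. ∎

*Proof of Theorem 1.*

**Step 1: reduction to resolvents.** It suffices to prove (6) either for all $g=1/(y+\nu)$ with $\nu>0$, or for all $g=y/(y^2+\nu)$ with $\nu\ge0$. In the two cases put, respectively,

$$
r(y)=\frac{(y-1)^4}{\prod_{j=1}^5(y+j)},\qquad r(y)=\frac{(y^2-1)^4}{y\prod_{j=1}^4(y^2+j)}.
$$

Take $h=1$, or $h=1/(y+\nu)$ in the first case and $h=1/(y^2+\nu)$ in the second, with $\nu>5$. By partial fractions $rh$ is a combination of the given functions. It vanishes to fourth order at $y=1$, so

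$$
q^2\langle rh\rangle\to\varepsilon_C\int_{1/2}^\infty \frac{r\,h\,w}{(y-1)^2}\,dy .
$$

These $h$ span a dense subspace of $C[0,\infty]$, and the measures $q^2rS\,d\omega$ are positive with bounded mass. The limit therefore holds for every $h\in C[0,\infty]$. Any admissible $g$ is of the form $rh$ plus a combination of four of the given functions, chosen to match its Taylor polynomial of degree three at $y=1$. The argument also applies along convergent sequences of BCS parameters, which gives the uniformity.

**Step 2: structure of the exact ground state.** Let $K=(\mathbf k_1,\dots,\mathbf k_N)$, $H_0=K^2$ and $R_z=(H_0+z)^{-1}$. For each opposite-spin pair $\alpha$, let $T_\alpha$ restrict a wave function to coinciding positions of that pair, and put $T=(T_\alpha)$. For large $z$ the zero-range Hamiltonian is given by [18]

$$
(H+z)^{-1}=R_z+(TR_z)^\dagger\,\Gamma(z)^{-1}\,TR_z,\qquad
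\Gamma(z)=\frac1{8\pi}\log\frac{H_s+z}{\varepsilon_B}+X(z). \tag{9}
$$

Here $H_s$ is the kinetic energy without the relative motion of the pair. The operator $X(z)$ has off-diagonal entries $-T_\alpha R_zT_\beta^\dagger$ and is bounded uniformly in $z$.

In the periodic box the integrals of Ref. [18] become sums. This preserves the uniform bound and adds to $X$ a diagonal term that vanishes as $z\to\infty$. On functions with finitely many Fourier components, the off-diagonal entries produce amplitudes $O(1/(z+k^2))$ in one 2D momentum $\mathbf k$. Hence $X(z)\to0$ strongly.

Apply (9) to $\psi$. This yields a function $\zeta=(\zeta_\alpha)$, with $\log(H_s+2)\zeta$ square integrable, such that

$$
(H_0-E_0)\psi=J:=T^\dagger\zeta,\qquad
(z+E_0)\,TR_z\psi=\Gamma(z)\zeta=\frac{\log(z/\varepsilon_B)}{8\pi}\,\zeta+o(1) \tag{10}
$$

in norm as $z\to\infty$. The Hellmann–Feynman theorem gives $\|\zeta\|^2=4\pi N\varepsilon_C$.

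Constants $c$ may depend on $N$, $L$, $a$ and $g$. A ball of radius $\lambda\ge1$ in $K$-space contains $O(\lambda^2)$ values of the relative momentum of a pair. Therefore, for any such ball,

$$
\|1_{\rm ball}\,T^\dagger\|\le c\lambda,\qquad \|1_{|K|>\lambda}\,\psi\|\le c/\lambda . \tag{11}
$$

The second bound follows from the first and (10), by summing over dyadic shells.

We may assume that $\mathbf q/q$ converges to a unit vector $\mathbf e$. Let $Q=Q_{ij}$ be the shift that adds $\mathbf q$ to $\mathbf k_i$ and subtracts it from $\mathbf k_j$. For continuous $\Xi$ of compact support,

$$
q^{-2}\sum_K\overline{J(K+Q)}\,\Xi(K/q)\,J(K)\to\sum_\alpha\|\zeta_\alpha\|^2\int_k\Xi\big(K_\alpha(\mathbf k)\big). \tag{12}
$$

In $K_\alpha(\mathbf k)$ the pair $\alpha$ has momenta $\pm\mathbf k$ and all other momenta vanish. The sum runs over all $\alpha$ if $i=j$, and over $\alpha=\{i,j\}$ otherwise. It is empty for two distinct particles of equal spin.

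By (11), it is enough to check (12) when $\zeta$ has finitely many Fourier components. The displayed terms are then limits of Riemann sums. All other terms involve a bounded number of values of $K$ and disappear after division by $q^2$.

By the $f$-sum rule,

$$
\langle g\rangle-g(1)=[g(1)-g'(1)]\,\big(\langle1\rangle-1\big)+\big\langle(y-1)^2f\big\rangle . \tag{13}
$$

We evaluate the two terms in turn.

**Step 3: the static structure factor.** Using (10) on both factors, and the symmetry $i\leftrightarrow j$,

$$
N(\langle1\rangle-1)=\sum_{i\ne j}\sum_K\overline{\psi(K+Q)}\psi(K)
={\rm Re}\sum_{i\ne j}\sum_K\frac{2\,\overline{J(K+Q)}\,\psi(K)}{K^2+|K+Q|^2-2E_0}.
$$

First replace $2/(K^2+|K+Q|^2-2E_0)$ by $1/(K^2+q^2)$. By (10) the result is

$$
\frac{\log(q^2/\varepsilon_B)}{8\pi q^2}\,{\rm Re}\sum_{i\neq j}\big\langle e^{-i\mathbf q\cdot(\mathbf r_i-\mathbf r_j)}\zeta,\zeta\big\rangle+o(q^{-2}).
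$$

On the component $\alpha=\{i,j\}$ the phase equals one, and these terms add up to $2\|\zeta\|^2$. On any other component the phase shifts a momentum by $q$. The overlap is then at most $2\|\zeta\|\,\|1_{H_s>cq^2}\zeta\|=o(1/\log q)$.

The difference between the two kernels is $O((1+|K|)/q^3)$ for $|K|<q$ and $O(q/|K|^3)$ for $|K|>q$. By (11), for small fixed $\delta$ the regions $|K|<\delta q$ and $|K|>q/\delta$ contribute $O(\delta/q^2)$. In between we use $\psi=J/(K^2-E_0)$ and (12). After letting $\delta\to0$ and integrating over the angle, the difference contributes

$$
\frac{\|\zeta\|^2}{4\pi q^2}\int_0^\infty\frac{dt}{t}\left[\frac1{\sqrt{1+t^2}}-\frac1{1+t}\right]=\frac{N\varepsilon_C\log2}{q^2},
$$

where $t=2k^2$. Thus

$$
q^2(\langle1\rangle-1)=\varepsilon_C\log(2q^2/\varepsilon_B)+o(1). \tag{14}
$$

**Step 4: the second term of (13).** Take $g=1/(y+\nu)$, so that $f=(1+\nu)^{-2}/(y+\nu)$. The function $\rho_{\mathbf q}$ is smooth and symmetric in all particles, so it preserves the contact conditions. Hence

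$$
(H-E_0-q^2)\rho_{\mathbf q}\psi=Y:=\sum_je^{i\mathbf q\cdot\mathbf r_j}\,2\mathbf q\cdot\mathbf k_j\,\psi,
$$

and

$$
q^2\langle(y-1)^2f\rangle=\frac1{Nq^2}\Big\langle Y,f\Big(\frac{H-E_0}{q^2}\Big)Y\Big\rangle .
$$

Insert (9) with $z=\nu q^2-E_0$. A dyadic shell $|K|\sim\lambda$ of $\psi$ gives a piece of $Y$ of norm $O(q)$, supported in balls of radius $O(\lambda)$. By (11),

$$
\|TR_zY\|\le c\sum_{\lambda=1,2,4,\dots}\frac{q\lambda}{q^2+\lambda^2}=O(1).
$$

Since $\|\Gamma(z)^{-1}\|=O(1/\log q)$, the second term of (9) contributes $o(1)$. Dropping $E_0$ in the first term causes a relative error $O(q^{-2})$.

It remains to compute $\langle Y,f(H_0/q^2)Y\rangle$, a sum over two particle labels $i,j$. From each diagonal term subtract the same expression with $f$ replaced by $f(1)/(1+K^2/q^2)$, where $K$ is the argument of $\psi$. By the symmetry of the square and (10), the subtracted terms total

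$$
2f(1)\,q^4\langle\psi,H_0R_{q^2}\psi\rangle=f(1)\,q^2\big[2E_0+N\varepsilon_C\log(q^2/\varepsilon_B)+o(1)\big]. \tag{15}
$$

In what is left, (11) shows that a shell of radius $\lambda<q/2$ around $K=0$ or $K=-Q$ contributes $O(q\lambda)$. The region $|K|>q/\delta$ contributes $O(\delta^2q^2)$. We may therefore apply (12) as in Step 3. With $\mathbf p=\mathbf k+\mathbf e$, the remainder divided by $q^2$ tends to

$$
\|\zeta\|^2\int_k\left\{\Big[\frac{\mathbf e\cdot\mathbf k}{k^2}-\frac{\mathbf e\cdot\mathbf p}{p^2}\Big]^2f(k^2+p^2)
-f(1)\Big[\frac{(\mathbf e\cdot\mathbf k)^2}{k^4(1+2k^2)}+\frac{(\mathbf e\cdot\mathbf p)^2}{p^4(1+2p^2)}\Big]\right\}. \tag{16}
$$

Split $f$ as $[f-f(1)]+f(1)$. Regard $2\mathbf k+\mathbf e$ as a complex number $\varsigma$, with $\mathbf e=1$. The first bracket is $4\,{\rm Re}\,(\varsigma^2-1)^{-1}$, and $y=k^2+p^2=(1+|\varsigma|^2)/2$. A geometric series shows that the angular mean of the squared bracket is $2w(y)$. The radial measure is $dy/8\pi$, so $f-f(1)$ contributes $N\varepsilon_C\Phi[g]$.

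For the constant part, remove discs of radius $\delta$ around $\mathbf k=0$ and $\mathbf p=0$. Up to terms vanishing with $\delta$, the two brackets give $(1-2\log\delta)/4\pi$ and $(-\log2-2\log\delta)/4\pi$. This part therefore contributes $N\varepsilon_Cf(1)(1+\log 2)$. Adding (15),

$$
q^2\langle(y-1)^2f\rangle=f(1)\big[\varepsilon_P+\varepsilon_C\log(2q^2/\varepsilon_B)\big]+\varepsilon_C\Phi[g]+o(1).
$$

Together with (13), (14) and $f(1)=g''(1)/2$, this proves (6).

The same proof applies to one molecule at rest in the plane, where $\zeta$ is a number and the sums are integrals. In that case $\varepsilon_C=\varepsilon_B$ and $\varepsilon_P=0$. Its spectrum lies in $y\ge1/2$, so $g=1/y$ is also allowed.

**Step 5: dynamical BCS theory.** We omit the stars and compare (5) with the molecule at $z=i\sqrt\nu\,q^2$, $\nu\ge0$. Then $\chi=n\langle g\rangle/q^2$ with $g=2y/(y^2+\nu)$. Put

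$$
\varphi=\frac{\Delta}{2k^2+\varepsilon_B},\qquad W_0=k^2+k'^2+\varepsilon_B .
$$

We have $\int_k\varphi^2=n/2$. By (9), $n$ times the response per particle of the molecule is given by (5) after the following replacements: $A\to\varphi+\varphi'$, $W\to W_0$, $uu'\to1$, $vv'\to0$ and $1/2E\to\varphi/\Delta$. Call this quantity $\chi_{\rm mol}$.

The difference $W-W_0$ is bounded, and both energies exceed $c(q^2+k^2)$ for large $q$. The functions

$$
uv-\varphi=O\big((1+k)^{-4}\big),\qquad v^2-\varphi^2=O\big((1+k)^{-6}\big)
$$

have zero integral, by the gap equation and the number equation. When one of them multiplies a factor that varies on the scale $q$, we may subtract the value of that factor at $\mathbf k=0$ and gain a power of $1/q$. It follows that:

- $B_\pm$ differs by $O(q^{-3})$ from its molecular value, which is $O(q^{-2}\log q)$.
- $M_{\pm\pm}$ differs by $O(q^{-2})$ from its molecular value $\frac1{8\pi}\log[(q^2/2+\varepsilon_B\mp z)/\varepsilon_B]$.
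- $M_{+-}=O(q^{-4}\log q)$.

The second term of (5) therefore equals its molecular counterpart up to $O(q^{-5})$.

In the first term write $A^2=v^2+v'^2+2uvu'v'-2v^2v'^2$. The last piece contributes $O(q^{-6})$. The third reproduces the molecular term $2\varphi\varphi'$ up to $O(q^{-5})$, by the same subtraction. With $\tilde g(W)=g(W/q^2)/q^2$,

$$
\chi_{\rm BCS}-\chi_{\rm mol}=2\int_k(v^2-\varphi^2)\,\tilde g(W_0)+2\int_kv^2\,[\tilde g(W)-\tilde g(W_0)]+O(q^{-5}).
$$

The region $k>q/2$ contributes $O(q^{-6})$. For $k<q/2$ we expand around $q^2$, using

$$
W_0-q^2=2\mathbf q\cdot\mathbf k+2k^2+\varepsilon_B,\qquad W-W_0=E-\xi-2\varepsilon_F+O(q^{-2}).
$$

Two integrals are needed:

$$
\int_k(v^2-\varphi^2)k^2=\frac{n\varepsilon_F}4,\qquad \int_kv^2(E-\xi)=\frac{n\varepsilon_F}2 .
$$

They follow from the substitutions $t=E-\xi$ and $t=\Delta\varphi$. These turn the measures weighted by $v^2$ and by $\varphi^2$, respectively, into $dt/8\pi$ on $(0,2\varepsilon_F)$. With derivatives evaluated at $q^2$, we obtain

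$$
\chi_{\rm BCS}-\chi_{\rm mol}=\frac{n\varepsilon_F}2\big(2\tilde g'+q^2\tilde g''\big)-n\varepsilon_F\tilde g'+O(q^{-5})
=\frac{n\varepsilon_F\,g''(1)}{2q^4}+O(q^{-5}).
$$

All estimates are locally uniform in the parameters. Adding the molecular expansion and using Step 1 completes the proof. ∎

### Low momentum

At low momentum the one-parameter scheme meets an obstruction that does not depend on the fitted value. It is well known from (4) that the BCS compressibility in 2D equals that of the ideal gas. This value turns out to bound the static response at every momentum.

**Theorem 2.** *For every $q>0$ and every $\varepsilon_B^*>0$,*

$$
\int_0^\infty F_{\rm BCS}(\mathbf q,\tau)\,d\tau\le\frac1{2\varepsilon_F^*}, \tag{17}
$$

*with equality in the limit $q\to0$.*

*Proof.* We again omit the stars. The left side is $\chi_{\rm BCS}(\mathbf q,0)/2n$. Put $\bar A=uu'-vv'$. At $z=0$, Eq. (5) is twice the stationary value, over real $\delta$, of

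$$
\mathcal Q(\delta)=\int_k\left[\frac{(A+\delta\bar A)^2}{W}-\frac{\delta^2}{4E}-\frac{\delta^2}{4E'}\right].
$$

It suffices to show that $\mathcal Q(\delta)\le1/4\pi$ for all $\delta$. The coherence factors satisfy

$$
2EE'A^2=EE'-\xi\xi'+\Delta^2,\quad 2EE'\bar A^2=EE'+\xi\xi'-\Delta^2,\quad 2EE'A\bar A=\Delta(\xi+\xi').
$$

For real $\nu$ define $\Omega=\sqrt{\nu^2+\Delta^2}$, $\beta=\delta\Delta/\Omega$ and $\mathcal G=1/(\xi-i\Omega)$. The integrals of $1$ and $\nu^2$ against $d\nu/[2\pi(\nu^2+E^2)(\nu^2+E'^2)]$ are $1/(2EE'W)$ and $1/(2W)$. Hence the integrand of $\mathcal Q$ equals

$$
\int\frac{d\nu}{2\pi}\left\{-{\rm Re}\big[(1+i\beta)^2\mathcal G\mathcal G'\big]
-\frac{\beta^2}2\big(|\mathcal G|^2+|\mathcal G'|^2\big)
-\frac{\delta^2-\beta^2}2|\mathcal G-\mathcal G'|^2\right\}. \tag{18}
$$

The last term is nonpositive because $\beta^2\le\delta^2$, and we discard it. In the first we use Feynman's identity

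$$
\mathcal G\mathcal G'=\int_0^1\frac{dt}{(|\mathbf k+t\mathbf q|^2-\mu_t-i\Omega)^2},\qquad \mu_t=\mu-t(1-t)q^2\le\mu .
$$

Define

$$
U(\xi)=-\int\frac{d\nu}{2\pi}{\rm Re}[(1+i\beta)^2\mathcal G^2],\qquad V(\xi)=\int\frac{d\nu}{2\pi}\beta^2|\mathcal G|^2\ge0 .
$$

Equation (18) at $q=0$ gives $U-V=[(1-\delta^2)\Delta^2+2\delta\Delta\xi]/2E^3$. Both functions are $O(\xi^{-2})$, so we may shift $\mathbf k$ after the frequency integration. Using $V\ge0$ and $\mu_t\le\mu$,

$$
4\pi\mathcal Q\le\int_0^1dt\int_{-\mu_t}^\infty U\,d\xi-\int_{-\mu}^\infty V\,d\xi
\le\int_0^1dt\int_{-\mu_t}^\infty(U-V)\,d\xi .
$$

Let $\cot\vartheta=\mu_t/\Delta$ with $0<\vartheta<\pi$. The inner integral is

$$
\tfrac12(1-\delta^2)(1+\cos\vartheta)+\delta\sin\vartheta=1-\big(\delta\cos\tfrac\vartheta2-\sin\tfrac\vartheta2\big)^2\le1 .
$$

At $q=0$ the earlier steps are equalities, and the maximum over $\delta$ is $1$. ∎

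For the exact gas in the thermodynamic limit, the compressibility sum rule [1] gives $\int_0^\infty F\,d\tau\to1/2\varepsilon_K$ as $q\to0$, where $\varepsilon_K=\partial P/\partial n$. So if $\varepsilon_F^*=\varepsilon_F$, then for *any* function $x_{\rm eff}(q)$,

$$
\liminf_{q\to0}\frac{\int_0^\infty|F-F_{\rm BCS}|\,d\tau}{\int_0^\infty F\,d\tau}\ge1-\frac{\varepsilon_K}{\varepsilon_F}. \tag{19}
$$

According to the known equation of state [3,19], the right side is small at weak coupling and approaches one in the BEC limit. This matches the pattern of success and failure in Ref. [6].

The second parameter removes the obstruction, since $\varepsilon_F^*=\varepsilon_K$ restores the sum rule exactly. The values required at low and high momentum are related by $\varepsilon_K/\varepsilon_P=\frac12\,\partial\log P/\partial\log n$. They differ only through the departure of the gas from the scale-invariant law $P\propto n^2$.

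### Bounds on the effective interaction

We now bound $x_*$ without Monte Carlo input. The tool is an inequality that holds for every state.

**Lemma.** *Consider a normalized state of lattice fermions with fixed numbers of each spin and one-body density matrices $\gamma_\uparrow$, $\gamma_\downarrow$. At every site $l$,*

$$
\langle n_{l\uparrow}n_{l\downarrow}\rangle\le(\gamma_\uparrow^{1/2})_{ll}\,(\gamma_\downarrow^{1/2})_{ll}. \tag{20}
$$

The right side has the form of Müller's density-matrix functional [20]. The proof uses Goto's tensor-power comparison matrix and singular-value reduction [14]. Goto builds that matrix from the free resolvent and applies it to the whole Hamiltonian. We apply it at a single site and build it from the state itself.

*Proof.* Write the state as a matrix $\Psi$, with rows and columns labeled by up and down configurations. The left side of (20) is ${\rm Tr}(\Psi^\dagger n_l\Psi n_l)$. By the singular value decomposition and the Cauchy–Schwarz inequality, it is at most the geometric mean of ${\rm Tr}(Xn_lXn_l)$ for $X=(\Psi\Psi^\dagger)^{1/2}$ and $X=(\Psi^\dagger\Psi)^{1/2}$. Up to a transposition, $X^2$ is the reduced state of one species. It thus suffices to prove

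$$
{\rm Tr}(Xn_lXn_l)\le[(\gamma^{1/2})_{ll}]^2
$$

for a spinless state $X^2$ with one-body density matrix $\gamma$.

For $\epsilon>0$ let $G=(\gamma+\epsilon)^{1/2}$, and define

$$
h=G_{ll}\int_0^\infty e^{-tG}|l\rangle\langle l|e^{-tG}dt\ge0,\qquad\text{so that}\qquad hG+Gh=G_{ll}|l\rangle\langle l| .
$$

Let $\hat h=\sum h_{ij}c_i^\dagger c_j$, and let $Z>0$ act as the tensor power of $G$ in each particle-number sector. With $d^\dagger=\sum_jG_{jl}c_j^\dagger$ we have $Zc_l^\dagger=d^\dagger Z$, and similarly at the other sites. Consequently

$$
\hat hZ+Z\hat h=\sum_{ij}(hG+Gh)_{ij}\,c_i^\dagger Zc_j=G_{ll}\,c_l^\dagger Zc_l,\qquad
c_lZc_l^\dagger=G_{ll}Z-d^\dagger Zd .
$$

The self-adjoint map $\mathcal L(X)=\hat hX+X\hat h-n_lXn_l$ therefore satisfies

$$
\mathcal L(Z)=c_l^\dagger d^\dagger Z\,d\,c_l\ge0 .
$$

Replacing a Hermitian $X$ by $|X|$ does not increase ${\rm Tr}\,X\mathcal L(X)$ [15]. So the lowest eigenvalue $\lambda_0$ of $\mathcal L$ has an eigenmatrix $X_0\ge0$. Then $\lambda_0{\rm Tr}(X_0Z)={\rm Tr}\,X_0\mathcal L(Z)\ge0$, which gives $\lambda_0\ge0$. Hence

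$$
{\rm Tr}(Xn_lXn_l)\le2\,{\rm Tr}(h\gamma)\le2\,{\rm Tr}(hG^2)=G_{ll}^2 .
$$

Letting $\epsilon\to0$ finishes the proof. ∎

Put $\eta=\varepsilon_B/\varepsilon_F$. Let $e(x)$ be any limit of $2E_0/N\varepsilon_F$ along a sequence of growing boxes at fixed density.

**Theorem 3.** *For $\eta\le2$, define $\theta\in(0,1]$ by $\eta=2\theta\exp(1-1/\theta)$. Then*

$$
e\ge1-2\theta-\theta^2 . \tag{21}
$$

*This bound is sharp to first order at weak coupling:*

$$
e=1-\frac1x+O\Big(\frac{\log x}{x^2}\Big),\qquad x\to\infty . \tag{22}
$$

For comparison, Goto's bound and the BCS trial state give $-\eta\le e\le1-\eta$. Equation (21) meets the former at $\eta=2$ and tends to the ideal-gas value as $\eta\to0$. The term $-1/x$ is known from perturbation theory [21] and has been proved for repulsive potentials [22]. We are not aware of an earlier proof for the attractive zero-range gas.

*Proof.* Take numbers $d_k>0$ with $g_0L^{-2}\sum_{\mathbf k}1/d_k\le1$, and let $d$ be the corresponding one-body operator. By Cauchy–Schwarz,

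$$
[(\gamma^{1/2})_{ll}]^2\le(d^{-1})_{ll}\,(\gamma^{1/2}d\,\gamma^{1/2})_{ll}.
$$

Inserting this and (20) in (1) and summing over sites gives

$$
E_0\ge\frac12\sum_{\mathbf k\sigma}(2k^2-d_k)\langle n_{\mathbf k\sigma}\rangle . \tag{23}
$$

As $b\to0$ and then $L\to\infty$, the condition on $d_k$ becomes $\int_k[1/d_k-1/(2k^2+\varepsilon_B)]\le0$. Equality may be allowed, by first adding a small constant to $d_k$. The choice $d_k=2k^2+\varepsilon_B$ recovers $e\ge-\eta$.

Choose instead

$$
d_k=2\varepsilon_F\theta+2\max\{k^2-\varepsilon_F(1-\theta),0\}.
$$

The condition reads $(1-\theta)/\theta\le\log(2\theta/\eta)$, and it holds with equality. The function $2k^2-d_k$ is nondecreasing in $k$ and $0\le\langle n_{\mathbf k\sigma}\rangle\le1$. The right side of (23) is therefore smallest for the Fermi sea, so

$$
e\ge2\int_0^1\big[\min(t,1-\theta)-\theta\big]dt=1-2\theta-\theta^2 .
$$

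Since $1/\theta=2x+O(\log x)$, this is also the lower half of (22).

For the upper half we tile the system with Dirichlet boxes of $N_0$ particles each, as in Ref. [22]. The free ground state $\Psi_0$ of one box, with the same orbitals for both spins, has energy $E_D=\frac12N_0\varepsilon_F[1+O(N_0^{-1/2})]$. Its density $\varrho$ for each spin is at most $2n$, and its higher densities are bounded by products of $\varrho$. The opposite-spin pair density $\varrho_2(\mathbf r)=\int\varrho(\mathbf r')\varrho(\mathbf r'+\mathbf r)\,d\mathbf r'$ satisfies

$$
\varrho_2(\mathbf r)\le\varrho_2(0),\qquad \varrho_2(0)\ge N_0n/4 .
$$

Take the trial state $\mathcal J\Psi_0$, where

$$
\mathcal J=1+\sum_\alpha\frac{\max\{\log(r_0/r_\alpha),0\}}{\ell},\qquad \ell=\log(a/r_0)\ge1,
$$

and $r_\alpha$ is the separation of the pair $\alpha$. The zero-range energy form is the $\epsilon\to0$ limit of the kinetic energy in the region where all $r_\alpha>\epsilon$, minus $2/[\epsilon\log(a/\epsilon)]$ times the integrals of the squared wave function over $r_\alpha=\epsilon$.

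After integration by parts, the kinetic energy is $E_D\|\mathcal J\Psi_0\|^2+\int\Psi_0^2|\nabla\mathcal J|^2$. On $r_\alpha=\epsilon$ we have $\mathcal J\ge\log(a/\epsilon)/\ell$. The single-pair terms of $|\nabla\mathcal J|^2$ and the surface terms thus sum to at most

$$
\frac{4\pi\varrho_2(0)}{\ell^2}\Big[\log\frac{r_0}\epsilon-\log\frac a\epsilon\Big]\le-\frac{N_0\varepsilon_F}{2\ell}.
$$

Terms with two pairs sharing a particle are $O(N_0n^2r_0^2)$. When $N_0nr_0^2\le1$, the squared norm lies between $1$ and $1+O(N_0nr_0^2)$. Choose $N_0\simeq x^4$ and $nr_0^2=x^{-6}$. Then $\ell=x+O(\log x)$, and (22) follows. ∎

**Corollary 2.** *In the thermodynamic limit the effective interaction (7) has the following properties.*

*(a) For every $x$, the ratio $p=\varepsilon_C/\varepsilon_B=\exp[2(x-x_*)]$ obeys $p\log p-p+1\le1/\eta$. In particular, $x_*=x+O(k_Fa)$ in the BEC limit.*

*(b) In the BCS limit, $x_*=\log(4x)-\gamma_E+o(1)$ and $\varepsilon_P/\varepsilon_F=1-1/x+o(1/x)$. Thus $x_*<x$ and $\varepsilon_P\neq\varepsilon_F$ for all large $x$.*

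*(c) For every $x$, $\int_x^\infty(\varepsilon_C-\varepsilon_B)\,dx'\ge0$.*

*Proof.* The energy is an infimum of forms that are affine in $\log a$. Hence $e$ is concave, and every limiting value of $2\varepsilon_C/\varepsilon_F=2p\eta$ is the slope of a supporting line. For any $t$,

$$
-\eta\exp(-2t)\le e(x+t)\le1-\eta+2p\eta t .
$$

Taking $t=-\frac12\log p$ gives (a).

For (b), bound the slope by the difference quotients of (22) with steps $\pm\sqrt{x\log x}$. This gives $\varepsilon_C=\varepsilon_F[1+o(1)]/2x^2$, and the claims follow from (2) and (7).

By (22), $e\to1$ as $x\to\infty$. The integral in (c) therefore equals $\frac12\varepsilon_F[1-\eta-e(x)]\ge0$. ∎

## Discussion and Conclusion

At high momentum, the interaction fitted in Ref. [6] converges to the one for which BCS theory has the exact contact. That fit removes the leading error, of order $q^{-2}\log q$. It cannot remove the next one, because the BCS pressure in 2D does not depend on the coupling. For the same reason it cannot correct the compressibility, and Theorem 2 extends this limitation to a bound at every momentum.

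An effective Fermi energy addresses both problems. Equation (8) requires only the ground-state energy and the contact, which static AFQMC calculations already provide [3]. It can be used in an existing dynamical BCS code by changing $\Delta$ and $\mu$ through (4) and normalizing with the effective density. It controls smoothed real-frequency spectra as well as imaginary-time data, with no fit and no analytic continuation.

The results have three limits. First, the exact expansion is proved for each fixed particle number and fixed $\tau q^2$. Its form is independent of $N$, but we have not shown that the remainder is uniform in $N$. Second, the expansion is asymptotic and refers to the continuum, and its remainder may decay only logarithmically. We have made no numerical comparison at $q=4k_F$ on the lattice of Ref. [6]. Third, the inequality $x_*\le x$ suggested by that work is proved for weak coupling and, on every half-line of couplings, in the integrated form of Corollary 2(c). A pointwise proof across the whole crossover remains open.
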